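# Monotonicity Formulas of All Orders for the Nonlinear Klein-Gordon Equation in (2+1), (3+1), and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local currents whose divergence is nonnegative on all solutions of the nonlinear Klein-Gordon equation in two or more space dimensions. The currents may depend smoothly on the coordinates and on derivatives of any finite order, and no growth condition is imposed on them. For every power nonlinearity with exponent $k>1$, and for either sign of the coupling, each such current is, up to a curl, a first-order current of Morawetz type. Its divergence is nonnegative exactly when an explicit matrix is positive semidefinite. The conservation laws form the case of equality. The classification fails for nonlinearities with bounded derivative, and it fails in (1+1) dimensions.

## 1. Introduction

The Klein-Gordon (KG) equation governs a relativistic scalar field. With a power self-interaction, and in units where $c=\hbar=1$, it reads
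$$\Psi_{tt}-\nabla^2\Psi+m^2\Psi+\alpha\Psi^k=0,\qquad \alpha\neq0,\quad k>1. \tag{1}$$
Much of what is known about its large solutions comes from currents satisfying
$$D_\mu\Phi^\mu\ge0. \tag{2}$$
Equality in (2) is a conservation law. The inequality integrates to a monotonicity formula, and we call $\Phi$ a *monotone current*.

The case of equality has been studied extensively. Khan, Moodley and Petruccione [1] computed the multipliers of (1) in (3+1) dimensions that depend on the coordinates and first derivatives, and obtained ten conservation laws. They used the direct method of Anco and Bluman [2]. Tsujishita [3] and Opanasenko and Popovych [4] treated the free field to all orders. Zhiber and Shabat [5] identified the nonlinearities admitting higher symmetries in (1+1) dimensions. Güngör and Özemir [6] recently derived Noether currents for damped equations. The closest all-order result is that of Bryant, Griffiths and Grossman [7, §4.3]: a nonlinear Poisson equation in at least three variables has no higher-order conservation laws. We regard its Lorentzian counterpart as known.

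Inequalities have usually been constructed from a chosen multiplier. Morawetz [8] obtained her decay estimate for the nonlinear KG equation from a first-order multiplier, and Tao [9] surveys formulas of this kind and their uses. Liu [10] introduced multipliers for the entropy inequality of continuum thermodynamics, and Preston [11] studied such inequalities for balance systems of order zero. We know of no earlier classification of (2) in arbitrary order.

Such a classification does not follow from the absence of higher conservation laws. The sine-Gordon equation has none in (3+1) dimensions, yet it has a monotone current of second order (Section 4.5). This example adapts to any nonlinearity on a bounded range of the field. A proof must therefore use large fields, where a smooth current could a priori grow arbitrarily fast.

In this paper, we determine all monotone currents of (1) in $d\ge2$ space dimensions. Section 2 fixes the setting and states the theorem. Section 3 analyses the linearized equation satisfied by the multiplier. In Section 4, we show that (2) forces the divergence to grow at most polynomially on average, and we then exclude higher-order currents by rescaling the field. Section 5 concludes. The appendix contains the variational facts and the asymptotic lemmas used in the proof.

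## 2. Equations of Motion

Let $x=(t,\mathbf x)$ range over an open set $\Omega\subset\mathbb R^{d+1}$, with metric $\eta=\mathrm{diag}(1,-1,\dots,-1)$. Let the real field $\Psi$ take values in an open interval $I$ that is unbounded above. The Lagrangian $\mathcal L=\frac12\Psi^\mu\Psi_\mu-F(\Psi)$ gives
$$\Psi_{tt}-\nabla^2\Psi+f(\Psi)=0,\qquad f=F'\in C^\infty(I), \tag{3}$$
with conserved stress tensor $T^{\mu\nu}=\Psi^\mu\Psi^\nu-\eta^{\mu\nu}\mathcal L$. We assume that, for some real $k>1$, as $\Psi\to+\infty$,
$$|f''(\Psi)|=\Psi^{k-2+o(1)},\qquad |f^{(j)}(\Psi)|\le\Psi^{k-j+o(1)}\quad\text{for each }j\ge0. \tag{4}$$
This covers (1), with $I=(0,\infty)$ if $k$ is not an integer. It also covers every polynomial of degree at least two, and functions such as $\Psi^5\log(2+\Psi^2)$.

We use (3) to eliminate repeated time derivatives. The remaining variables are $x$ and the derivatives $\Psi_\beta$, where $\beta=(\beta_0,\dots,\beta_d)$ and $\beta_0\le1$. A *differential function* is a smooth function of finitely many of them. The total derivatives are
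$$D_\mu=\partial_\mu+\sum_\beta\Psi_{\beta+e_\mu}\partial_{\Psi_\beta},\qquad \Psi_{\gamma+2e_0}:=\sum_{i=1}^d\Psi_{\gamma+2e_i}-D_\gamma f(\Psi), \tag{5}$$
where $\gamma$ is a spatial multi-index and $\partial_\mu$ acts on the explicit dependence on $x$.

A *current* is a tuple $\Phi^\mu$ of differential functions, and its *production* is $P=D_\mu\Phi^\mu$. Any finite list of values of the variables is attained by a local solution of the Cauchy problem. Hence (2) holds on all smooth local solutions exactly when $P\ge0$ as a function.

**Theorem.** *Let $d\ge2$ and assume (4). A current of any order is monotone if and only if*
$$\Phi^\mu=T^{\mu\nu}X_\nu(x)+b(x,\Psi)\Psi^\mu+A^\mu(x,\Psi)+D_\nu B^{\mu\nu}, \tag{6}$$
*where $B^{\mu\nu}=-B^{\nu\mu}$ are differential functions, $X$, $b$, $A$ are smooth, and the matrix $\begin{pmatrix}Q^{\mu\nu}&Q^\mu\\Q^\nu&Q\end{pmatrix}$ with entries*
$$\begin{aligned}
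Q^{\mu\nu}&=\tfrac12(\partial^\mu X^\nu+\partial^\nu X^\mu)+\big(b_\Psi-\tfrac12\partial_\sigma X^\sigma\big)\eta^{\mu\nu},\\
Q^\mu&=\tfrac12\big(\partial^\mu b+A^\mu_\Psi\big),\\
Q&=F\,\partial_\sigma X^\sigma-bf+\partial_\mu A^\mu
\end{aligned}\tag{7}$$
*is positive semidefinite on $\Omega\times I$.*

Direct differentiation shows that the production of (6) is
$$P=Q^{\mu\nu}\Psi_\mu\Psi_\nu+2Q^\mu\Psi_\mu+Q. \tag{8}$$
This is nonnegative for all $\Psi_\mu$ exactly when the matrix is positive semidefinite. It remains to prove that every monotone current has the form (6). Condition (4) is invariant under shifts of $\Psi$, so in the proof we assume $[-1,\infty)\subset I$.

## 3. The Linearized Klein-Gordon Equation

### 3.1 The Determining Equation

For any current, put
$$\Gamma=\frac{\delta\Phi^0}{\delta\Psi},\qquad \Lambda=\frac{\delta\Phi^0}{\delta\Psi_t},$$
using the spatial variational derivatives (A.1). We call $\Lambda$ the *multiplier*. For the current (6), it equals $X^\mu\Psi_\mu+b$.

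Modulo spatial divergences, $P$ equals $\partial_t\Phi^0+\Gamma\Psi_t+\Lambda(\nabla^2\Psi-f)$. Taking variational derivatives, and using the self-adjointness of the Fréchet derivative of $(\Gamma,\Lambda)$, we obtain
$$\frac{\delta P}{\delta\Psi}=D_t\Gamma+\Big(\sum_iD_i^2-f'\Big)\Lambda,\qquad \frac{\delta P}{\delta\Psi_t}=D_t\Lambda+\Gamma. \tag{9}$$
Eliminating $\Gamma$ gives the linearized KG equation with a source:
$$L\Lambda+EP=0,\qquad L=D^\mu D_\mu+f'(\Psi),\qquad E=\sum_\beta(-1)^{|\beta|}D_\beta\,\partial_{\Psi_\beta}. \tag{10}$$

We shall study (10) in a space $\mathcal M$ that is either the space of differential functions or one of the quotient spaces of Section 6.2. The operators above act on each of these with the same commutation rules. Each space comes with a cone $\mathcal M_+$ and an integer $l\ge1$ having the following property.

**(P)** *Let $V$ be a constant linear combination of the $\partial_{\Psi_\beta}$ with $|\beta|\ge l$. Suppose that $G\in\mathcal M_+$ and $V^{j+1}G=0$, where $j\ge1$. Then $V^jG=0$ if $j$ is odd, and $V^jG\in\mathcal M_+$ if $j$ is even.*

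For differential functions, $\mathcal M_+$ consists of the nonnegative ones and $l=1$. In that case (P) is an elementary fact about nonnegative polynomials on a line. For the quotient spaces, it is Lemma A.

### 3.2 Symbols

An element $G$ has *order* $\le p$ if $\partial_{\Psi_\beta}G=0$ for all $|\beta|>p$. If this holds with $p=-1$, we call $G$ *field-independent*. For a nonzero null covector $\xi$, put
$$V_{j,\xi}=\sum_{|\beta|=j}\xi_\beta\,\partial_{\Psi_\beta},\qquad \xi_\beta=\xi_0^{\beta_0}\cdots\xi_d^{\beta_d},\qquad V_{-1,\xi}=0.$$
The monomials $\xi_\beta$ with $\beta_0\le1$ are linearly independent on the null cone, as one sees by taking $\xi_0$ with both signs. Hence, as $\xi$ runs over any dense subset of the cone, the $V_{j,\xi}$ span all the $\partial_{\Psi_\beta}$ with $|\beta|=j$.

Parts (i)–(iv) below are the usual symbol calculus of symmetry analysis; compare [7, 12].

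**Lemma 1.** *Let $G\in\mathcal M$ have order $\le p$, where $p\ge0$, and let $\xi$ be null.*

(i) *$D_\mu G$ has order $\le p+1$, and $V_{p+1,\xi}D_\mu G=\xi_\mu V_{p,\xi}G$. In particular, $D_\mu G$ is affine in the variables of order $p+1$.*

(ii) *$LG$ has order $\le p+1$, and $V_{p+1,\xi}LG=2(\xi\cdot D)V_{p,\xi}G$.*

(iii) *$EG$ has order $\le2p$, and $V_{2p,\xi}EG=(-1)^pV_{p,\xi}^2G$.*

(iv) *If $(\xi\cdot D)G$ has order $\le j$, where $j\ge0$, then $G$ has order $\le j-1$.*

(v) *If $(\xi\cdot D)G$ or its negative lies in $\mathcal M_+$, then $G$ has order $\le l-2$.*

*Proof.* For $H$ of order $\le j$, equation (5) gives
$$V_{j,\xi}D_\mu H=D_\mu V_{j,\xi}H+\xi_\mu V_{j-1,\xi}H. \tag{11}$$
Indeed, the linear terms of (5) produce the last term, because $\xi_0^2=\sum_i\xi_i^2$. The term $D_\gamma f$ contributes only when $|\gamma|\ge j$, and it then multiplies $\partial_{\Psi_{\gamma+e_0}}H=0$.

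Part (i) follows from (11). Applying (11) twice gives
$$V_{p+2,\xi}LG=(\xi\cdot\xi)V_{p,\xi}G,\qquad V_{p+1,\xi}LG=2(\xi\cdot D)V_{p,\xi}G+(\xi\cdot\xi)V_{p-1,\xi}G,$$
which proves (ii). Repeated use of (i) proves (iii).

For (iv), suppose that $p\ge j$. Then $(\xi\cdot\zeta)V_{p,\zeta}G=0$ for every null $\zeta$. Since $d\ge2$, the $\zeta$ with $\xi\cdot\zeta\neq0$ are dense in the cone. Thus $G$ has order $\le p-1$, and we repeat.

For (v), suppose that $p\ge l-1$. By (i), $V_{p+1,\zeta}^2(\xi\cdot D)G=0$. Property (P) gives $V_{p+1,\zeta}(\xi\cdot D)G=0$ for all null $\zeta$. By (iv), $G$ has order $\le p-1$, and we repeat. ∎

We say that a pair $(\Lambda,P)$ has *level* $\le q$ if $\Lambda$ has order $\le q-1$ and $P$ has order $\le\lfloor q/2\rfloor$.

**Lemma 2.** *Let $q\ge1$. Suppose that $(\Lambda,P)$ has level $\le q$, that $P\in\mathcal M_+$, and that $L\Lambda+EP$ has order $\le q-1$. Put $K_\xi=V_{q-1,\xi}\Lambda$.*

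(a) *If $q$ is odd, then $K_\xi$ is field-independent.*

(b) *If $q=2s$, then*
$$V_{s,\xi}^2P=2(-1)^{s+1}(\xi\cdot D)K_\xi,\qquad V_{s,\xi}^3P=0. \tag{12}$$
*If also $s\ge l$, then $K_\xi$ has order $\le l-2$.*

(c) *If $q$ is odd or $q\ge2l$, and $K_\xi=0$ for all null $\xi$, then the pair has level $\le q-1$.*

*Proof.* Apply $V_{q,\xi}$ to $L\Lambda+EP$. For odd $q$, this gives $(\xi\cdot D)K_\xi=0$, and (a) follows from Lemma 1(iv).

For $q=2s$, it gives the first identity in (12). The left side has order $\le s$, so $K_\xi$ has order $\le s-1$. Lemma 1(i) and $\xi\cdot\xi=0$ then give the second identity. If $s\ge l$, property (P) gives $V_{s,\xi}^2P\in\mathcal M_+$, and Lemma 1(v) completes (b).

In (c), $\Lambda$ has order $\le q-2$, which suffices when $q$ is odd. When $q=2s\ge2l$, we have $V_{s,\xi}^2P=0$, and hence $V_{s,\xi}P=0$ by (P). ∎

## 4. The Nonlinear Klein-Gordon Equation

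Let $\Phi$ be a monotone current whose production has order $\le r$, where $r\ge0$. Fix a point of $\Omega$ and move it to the origin. Choose $\rho\le1$ so that the closed cube $|x^\mu|\le\rho$ lies in $\Omega$.

We work with families of functions depending on a large parameter $\lambda$. Informally, a family is *tame* if it grows more slowly than every positive power of $\lambda$ as a distribution, and *small* if it decays like some negative power. The precise definitions are in Section 6.2.

### 4.1 Growth of the Production

**Proposition 3.** *There are constants $C,N$ such that, for all $R\ge1$, the integral of $P$ over*
$$|x^\mu|<\rho/2,\qquad 0<\Psi<R,\qquad |\Psi_\beta|<R\quad(1\le|\beta|\le r)$$
*is at most $CR^N$.*

*Proof.* Consider lists $\mathbf R=(R_{-1},R_0,\dots,R_r)$ with $0<R_{-1}\le\rho$ and all other entries at least $1$. Let $M(\mathbf R)$ be $1$ plus the integral of $P$ over the box
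$$|x^\mu|<R_{-1},\qquad -R_{-1}<\Psi<R_0,\qquad |\Psi_\beta|<R_{|\beta|}\quad(1\le|\beta|\le r).$$
Since $P\ge0$, the function $M$ is nondecreasing in each entry.

Write $|\mathbf R|$ for the largest entry, $\mathbf R_{<l}$ for the shortened list $(R_{-1},\dots,R_{l-1})$, and $\mathbf R+h$ for the result of adding $h$ to every listed entry. When $M$ is applied to a shortened list, the missing entries are taken to be $1$.

We prove, by downward induction on $l$, that there are $C,N$ with
$$M(\mathbf R)\le C\big(|\mathbf R|/\delta\big)^NM(\mathbf R_{<l}+\delta)\qquad\text{for }0<\delta\le\rho-R_{-1}. \tag{13}$$
This is trivial for $l=r+1$, and the case $l=0$ gives the proposition.

Assume (13) for some $l\ge1$. From now on, $\mathbf R$ denotes a list $(R_{-1},\dots,R_{l-1})$. It suffices to prove
$$M(\mathbf R)\le C\big(|\mathbf R|/\delta\big)^NM(\mathbf R_{<l-1}+\delta), \tag{14}$$
because (13) and (14), each used with $\delta/2$, give (13) for $l-1$.

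*Step 1: choice of boxes.* Suppose that (14) fails. For each $i\ge2$, there are then $\mathbf R$ and $\delta$ such that the function
$$w(h)=M(\mathbf R+h)/M_*,\qquad M_*=M(\mathbf R_{<l-1}+\delta),$$
satisfies $w(0)\ge(2|\mathbf R|/\delta)^i\ge4$.

We use the argument of Borel's growth lemma [13]. Put $h_0=0$ and $h_{n+1}=h_n+\delta/(\log_2w(h_n))^2$, continuing for as long as each step more than doubles $w$. During this process $\log_2w(h_n)\ge n+2$, so $h_{n+1}\le\delta\sum_{j\ge2}j^{-2}<\delta$. The process stops because $w(\delta)$ is finite. We obtain $h$ and $\tau=\delta/(\log_2w(h))^2$ with
$$h+\tau<\delta,\qquad w(h+\tau)\le2w(h).$$
Set $\lambda=w(h)$. As $i\to\infty$,
$$\lambda\to\infty,\qquad |\mathbf R|/\tau\le\lambda^{1/i}(\log_2\lambda)^2=\lambda^{o(1)}. \tag{15}$$
Passing to a subsequence, we use $\lambda$ as the index.

Let $U_\lambda$ be the box with radii $\mathbf R+h+\tau/2$, with no restriction on the variables of order $\ge l$. Let $\mathcal M$ be the associated quotient space. By (4), all derivatives of $f$ are polynomially bounded on $[-1,\infty)$, so the operators in (10) act on $\mathcal M$.

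*Step 2: normalization.* The families
$$\hat P=\frac{P}{\lambda M_*},\qquad\hat\Lambda=\frac{\Lambda}{\lambda M_*}$$
satisfy (10). With the sub-boxes $U_\lambda^j$ of Section 6.2, they have the following properties.

1. $\hat P\in\mathcal M_+$. It is nonnegative, and it is tame by (15), the bound $w(h+\tau)\le2\lambda$, and (13) used with $\tau/2$.
2. $\hat P$ is small on $U_\lambda^{l-1}$, since its integral there is at most $1/\lambda$.
3. $\hat\Lambda$ is small on $U_\lambda^0$, since $\Lambda$ is bounded there independently of $\lambda$.
4. $\hat P$ is not small. Its integral over the box with radii $\mathbf R+h$ is at least $1/2$. By (15), that box lies in $U_\lambda(W)$ for some $W=\lambda^{o(1)}$. If $\hat P$ were small, testing against the cutoff $\chi_W$ would bound this integral by $\lambda^{-c+o(1)}$ with $c>0$.

*Step 3: descent.* We show that $\hat P=0$ in $\mathcal M$, contradicting property 4. By property 3 and Lemma B, any field-independent derivative of $\hat\Lambda$ vanishes. The same applies to $\hat\Lambda$ itself.

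Suppose that $(\hat\Lambda,\hat P)$ has level $\le q$, where $q\ge2l-1$. If $q$ is odd, Lemma 2(a) gives $K_\xi=0$.

If $q=2s$, then $s\ge l$, and $K_\xi$ has order $\le l-2$. By (12), $V_{s,\xi}^2\hat P$ is affine in the variables of order $\ge l-1$. It therefore vanishes, by property 2 and Lemma B. Now (12) and Lemma 1(iv) show that $K_\xi$ is field-independent, so again $K_\xi=0$.

In both cases, Lemma 2(c) lowers the level. Hence the level is at most $2l-2$.

If $l\ge2$, then $\hat P$ has order $\le l-1$, and $V_{l-1,\xi}^3\hat P=0$ by (12). The operators $V_{l-1,\xi}$ commute and span the derivations of order $l-1$. So all sufficiently high derivatives of $\hat P$ in the variables of order $\ge l-1$ vanish. Property 2 and Lemma B give $\hat P=0$.

If $l=1$, then $\hat\Lambda$ is field-independent and hence zero. Thus $\partial_\Psi\hat P=E\hat P=0$, and Lemma B again gives $\hat P=0$. ∎

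### 4.2 The Order of the Multiplier

**Proposition 4.** *The production has order at most one, and $\Lambda=X^\mu(x)\Psi_\mu+b(x,\Psi)$.*

*Proof.* Let $q\ge2$ be minimal such that $(\Lambda,P)$ has level $\le q$, and put $p=q-1$. Lemma 2, applied to differential functions with $l=1$, gives
$$\Lambda=\sum_{|\beta|=p}K^\beta(x)\Psi_\beta+\Lambda_1,$$
where $\Lambda_1$ has order $\le p-1$. If $p=1$, we are done.

Suppose that $p\ge2$, and put $K(x,\xi)=\sum K^\beta(x)\xi_\beta$. By Lemma 2(c) and minimality, $K(x_0,\xi)\ne0$ for some point $x_0$ and some null $\xi$. Take $x_0$ as the origin. Equation (10) becomes $L\Lambda_1+EP+S=0$, where
$$S=\sum_{|\beta|=p}\Big[(\partial^\mu\partial_\mu K^\beta)\Psi_\beta+2(\partial^\mu K^\beta)D_\mu\Psi_\beta+K^\beta\big(f'\Psi_\beta-D_\beta f\big)\Big]. \tag{16}$$

*Step 1: rescaling.* For $\lambda\ge1$, define
$$a=\frac{3}{2(k-1)},\qquad G^{(\lambda)}(x,\Psi_\beta)=G\big(x,\lambda^{a+|\beta|}\Psi_\beta\big),\qquad g_\lambda(\Psi)=\lambda^{-ka}f(\lambda^a\Psi).$$
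This choice of $a$ makes the interaction weaker than the wave operator, but stronger than the terms in which a derivative falls on $x$.

Let $\mathcal M$ be the quotient space for the fixed box $U=\{|x^\mu|<\rho/2,\ \Psi>0\}$, with $l=1$. On $U(W)$ we have $\lambda^a/W\le1+\lambda^a\Psi\le2\lambda^aW$. Therefore (4) gives, for all $j$ and $\varepsilon>0$,
$$|g_\lambda^{(j)}|\le C\lambda^\varepsilon W^N\quad\text{on }U(W), \tag{17}$$
with $C,N$ depending on $j,\varepsilon$.

On $\mathcal M$, we use the operators (5) and (10) with $\partial_\mu$ replaced by $\lambda^{-1}\partial_\mu$ and $f$ replaced by $\lambda^{-1/2}g_\lambda$. They act on $\mathcal M$ by (17), and (11) is unchanged. With the rescaled operators on the right,
$$(D_\mu G)^{(\lambda)}=\lambda D_\mu G^{(\lambda)},\qquad (LG)^{(\lambda)}=\lambda^2LG^{(\lambda)},\qquad (EG)^{(\lambda)}=\lambda^{-a}EG^{(\lambda)}.$$

Put $\sigma_0=2a+p+\frac32$. Let $\sigma$ be the infimum of those $\kappa\ge\sigma_0$ for which $P^{(\lambda)}$ is weakly $O(\lambda^\kappa)$. It is finite, by Proposition 3 with $R=\lambda^{a+r}W$ and a change of variables. Set
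$$\hat P=\lambda^{-\sigma}P^{(\lambda)},\qquad\hat\Lambda=\lambda^{a+2-\sigma}\Lambda_1^{(\lambda)},\qquad\hat S=\lambda^{a-\sigma}S^{(\lambda)}.$$
Then $\hat P\in\mathcal M_+$ and
$$L\hat\Lambda+E\hat P+\hat S=0. \tag{18}$$
Under the rescaling, the three terms in (16) acquire the factors $\lambda^{a+p}$, $\lambda^{a+p+1}$ and $\lambda^{a+p+3/2}$, respectively. Hence, in $\mathcal M$,
$$\hat S=\lambda^{\sigma_0-\sigma}\sum_{|\beta|=p}K^\beta\big(g_\lambda'\Psi_\beta-D_\beta g_\lambda\big). \tag{19}$$
The terms of order $p$ cancel, so $\hat S$ has order $\le p-1$.

*Step 2: field-independent terms vanish.* Let $G$ be a differential function and let $\kappa>0$. We claim that if $\lambda^{-\kappa}G^{(\lambda)}$ is field-independent in $\mathcal M$, then it is zero.

Put $Z=\sum_\beta(a+|\beta|)\Psi_\beta\partial_{\Psi_\beta}$. By hypothesis, $ZG^{(\lambda)}$ is weakly $O(\lambda^{\kappa-c})$ for some $c\in(0,\kappa)$. Moreover,
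$$G^{(\lambda)}=G+\int_1^\lambda ZG^{(\theta)}\,\frac{d\theta}{\theta}.$$
Since $G$ is bounded on $U^0$, the family $\lambda^{-\kappa}G^{(\lambda)}$ is small there. Lemma B proves the claim.

The claim applies to $\hat P$ and $\hat\Lambda$. It also applies to $V_{j,\zeta}\hat\Lambda$ for $j\le p-1$, where $\kappa=\sigma-2a-2-j\ge\frac12$. For $j\ge p$, these derivatives are zero already. Lemma 2, applied repeatedly to (18), now lowers the level of $(\hat\Lambda,\hat P)$ to at most $p-1$.

*Step 3: the value of $\sigma$.* Suppose that $\sigma>\sigma_0$. Then $\hat S=0$ by (17) and (19), and the descent continues to level $0$. Step 2 gives $\hat\Lambda=0$. It follows that $\partial_\Psi\hat P=E\hat P=0$, and Step 2 gives $\hat P=0$. This contradicts the definition of $\sigma$. Hence $\sigma=\sigma_0$.

*Step 4: the obstruction.* Apply $V_{p-1,\xi}$ to (18), and put $H=V_{p-2,\xi}\hat\Lambda$. For $|\beta|=p$, the chain rule gives
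$$V_{p-1,\xi}D_\beta g_\lambda=g_\lambda''\,\frac{\partial\xi_\beta}{\partial\xi_\mu}\,\Psi_\mu.$$
We obtain
$$Y:=2(\xi\cdot D)H-g_\lambda''\,\frac{\partial K}{\partial\xi_\mu}\,\Psi_\mu=-V_{p-1,\xi}E\hat P. \tag{20}$$

We claim that $Y$ or $-Y$ lies in $\mathcal M_+$. If $p$ is even, then $E\hat P$ has order $\le p-2$, and $Y=0$.

If $p=2s+1$, then $s\ge1$, and $Y=(-1)^{s+1}V_{s,\xi}^2\hat P$ has order $\le s$. By (20) and Lemma 1(iv), $H$ has order $\le s-1$. Thus $Y$ is affine in the variables of order $s$, so $V_{s,\xi}^4\hat P=0$. Property (P) gives first $V_{s,\xi}^3\hat P=0$ and then $V_{s,\xi}^2\hat P\in\mathcal M_+$. This proves the claim.

Suppose that $H$ has order $\le j$, where $j\ge0$. Then $Y$ has order $\le j+1$ and is affine in the variables of that order. By (P), $V_{j+1,\zeta}Y=0$ for all null $\zeta$. If $j\ge1$, then (20) and Lemma 1(iv) lower the order of $H$ to $j-1$. We may therefore take $j=0$ and $\zeta=\xi$. Euler's identity for the homogeneous polynomial $K$ gives
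$$0=V_{1,\xi}Y=2(\xi\cdot\xi)\,\partial_\Psi H-p\,K(x,\xi)\,g_\lambda''=-p\,K(x,\xi)\,g_\lambda''.$$

Thus the family $K(x,\xi)g_\lambda''(\Psi)$ is small. But by (4), for large $\lambda$, the function $g_\lambda''$ has one sign on $[\frac14,\frac34]$, and its absolute value there is at least $\lambda^{-o(1)}$. Also $K(0,\xi)\ne0$. Testing against a fixed nonnegative bump function near $x=0$, $\Psi=\frac12$ gives a contradiction. Hence $p=1$. ∎

### 4.3 The Currents

We now complete the proof of the theorem. Subtract $T^{\mu\nu}X_\nu+b\Psi^\mu$ from $\Phi^\mu$, with $X$ and $b$ from Proposition 4. The remainder $\tilde\Phi$ has multiplier zero, and its production $\tilde P$ has order $\le1$.

By (9), $\tilde\Gamma=\partial\tilde P/\partial\Psi_t$ has order $\le1$. The Fréchet derivative of $(\tilde\Gamma,0)$ is self-adjoint, which forces $\partial\tilde\Gamma/\partial\Psi_t=0$ and $\partial\tilde\Gamma/\partial\Psi_i=0$. Write $|_0$ for evaluation with all $\Psi_\beta=0$, and put
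$$A^0=\tilde\Phi^0|_0+\int_0^\Psi\tilde\Gamma(x,y)\,dy.$$
Fact 2 of Section 6.1 gives $\tilde\Phi^0-A^0=D_iB^{0i}$.

Put $B^{i0}=-B^{0i}$ and $J^i=\tilde\Phi^i-D_tB^{i0}$. Then $D_iJ^i=\tilde P-D_tA^0$ has order $\le1$, and both of its variational derivatives vanish. The derivative with respect to $\Psi_t$ shows that it is independent of $\Psi_t$. The coefficients of $\Psi_{ij}$ in the derivative with respect to $\Psi$ show that it is affine in the $\Psi_i$. The remaining terms then give
$$D_iJ^i=n^i(x,\Psi)\Psi_i+n(x,\Psi),\qquad n_\Psi=\partial_in^i.$$
Set $A^i=J^i|_0+\int_0^\Psi n^i(x,y)\,dy$. Since $n|_0=\partial_i(J^i|_0)$, we have $D_i(J^i-A^i)=0$. Fact 3 gives $J^i-A^i=D_jB^{ij}$ with $B^{ij}$ antisymmetric. This is the form (6), and the theorem is proved. ∎

Table 1 lists some familiar members of the family. In each row, $A^\mu=-\frac12\Psi\,\partial^\mu b$. The current is monotone on any region where the stated production is nonnegative for all values of the field and its derivatives.

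**Table 1.** Multipliers and productions, with $\varrho=|\mathbf x|$.

| Type | Multiplier $\Lambda$ | Production $P$ |
|---|---|---|
| Energy and momentum | $\Psi_\mu$ | $0$ |
| Rotations and boosts | $x_\mu\Psi_\nu-x_\nu\Psi_\mu$ | $0$ |
| Volume-preserving stretch | $t\,d\,\Psi_t-\varrho\Psi_\varrho$ | $d\,\Psi_t^2+\lvert\nabla\Psi\rvert^2$ |
| Morawetz ($\varrho>0$) | $-\Psi_\varrho-\frac{d-1}{2\varrho}\Psi$ | $\frac{\lvert\nabla\Psi\rvert^2-\Psi_\varrho^2}{\varrho}+\frac{(d-1)(d-3)}{4\varrho^3}\Psi^2+\frac{d-1}{2\varrho}(\Psi f-2F)$ |
| Conformal | $-(t^2+\varrho^2)\Psi_t-2t\varrho\Psi_\varrho-(d-1)t\Psi$ | $t\,[(d-1)\Psi f-2(d+1)F]$ |

### 4.4 Conservation Laws

The theorem shows that strict monotonicity usually requires explicit weights.

**Corollary 5.** *Under the hypotheses of the theorem, a monotone current with no explicit dependence on $x$ has production $-bf(\Psi)$ for a constant $b$. If $f$ changes sign on $I$, the current is conserved.*

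*Proof.* The constructions of Section 4.3 introduce no dependence on $x$. Thus $X$ is constant, and $b$ and $A$ depend only on $\Psi$. Since $\eta$ is indefinite, $Q^{\mu\nu}=b_\Psi\eta^{\mu\nu}$ is semidefinite only if $b_\Psi=0$. Semidefiniteness of the full matrix then forces $Q^\mu=0$, so $P=-bf$. ∎

We also recover the known list of conservation laws of (1), on a connected $\Omega$, by setting the entries (7) equal to zero. The equation $Q^{\mu\nu}=0$ gives
$$\partial^\mu X^\nu+\partial^\nu X^\mu=2\omega\eta^{\mu\nu},\qquad b=\tfrac{d-1}2\,\omega\Psi+b_0(x).$$
The conformal factor $\omega$ is affine, because $d+1\ge3$. Differentiating $Q=0$ in $\Psi$ and using $Q^\mu=0$, we find
$$\tfrac\alpha2\big[d+3-k(d-1)\big]\omega\Psi^k-k\alpha b_0\Psi^{k-1}+2m^2\omega\Psi-(\partial^\mu\partial_\mu+m^2)b_0=0.$$
For $k\neq2$, this gives $b_0=0$. For $k=2$, it gives $\alpha b_0=m^2\omega$, so $b_0$ is affine and $m^2b_0=0$; these again imply $b_0=0$.

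Consequently $\omega=0$, unless $m=0$ and $k=(d+3)/(d-1)$. Outside this conformal case, the first two rows of Table 1 span all multipliers of conservation laws. For $d=3$, they are the ten multipliers of [1].

### 4.5 Limits of the Classification

*Linear growth.* Suppose that $f'$ is bounded, as it is for the linear KG and sine-Gordon equations. Put $v=\Psi_t$ and $\mathcal E=\frac12(v_t^2+|\nabla v|^2+v^2)$. The current $e^{Ct}(\mathcal E,-v_t\nabla v)$ has production
$$P=e^{Ct}\big[C\mathcal E+(1-f')vv_t\big].$$
For $C>\sup|1-f'|$, this is nonnegative and of order two. Thus the theorem does not extend to $k=1$ in (1).

*One space dimension.* Let $d=1$, let $f$ be arbitrary, and put $w_j=(D_t+D_x)^j\Psi$. For $j\ge1$,
$$(D_t-D_x)w_j=-(D_t+D_x)^{j-1}f(\Psi)$$
depends only on $w_0,\dots,w_{j-1}$. Take $r\ge2$, a nonzero compactly supported smooth function $\chi(w_0,\dots,w_r)$, and $(X^0,X^1)=(t,-x)$. The sum of the currents $C(T^{\mu\nu}X_\nu+t\delta_0^\mu)$ and $(\chi,-\chi)$ has production
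$$P=C(1+\Psi_t^2+\Psi_x^2)+(\Psi_t-\Psi_x)\,\partial_{w_0}\chi+\chi_1(w_0,\dots,w_r),$$
where $\chi_1$ has compact support. This is nonnegative for large $C$. It has order exactly $r$, because the nonzero compactly supported function $\partial_{w_0}\chi$ must depend on $w_r$. Curls do not change the production, so monotone currents of every order exist in (1+1) dimensions.

## 5. Conclusion

All local monotone currents of the nonlinear KG equation were determined in two or more space dimensions, for nonlinearities of superlinear power growth. Up to a curl, each one comes from a multiplier $X^\mu(x)\Psi_\mu+b(x,\Psi)$ and a correction $A^\mu(x,\Psi)$. The first-order multiplier method is therefore complete for inequalities as well as for conservation laws. In particular, the production of a local monotonicity formula is at most quadratic in the first derivatives and contains no higher ones. This includes the energy-supercritical exponents.

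The theorem concerns pointwise inequalities that hold for all solutions. It does not cover nonlocal quantities such as interaction Morawetz functionals, productions that have a sign only after integration, or estimates restricted to small or symmetric solutions.

## 6. Appendix

### 6.1 The Multiplier Method

We treat $t$ as a parameter and $(\Psi,\Psi_t)$ as two unconstrained functions of $\mathbf x$. With sums over spatial multi-indices, the variational derivatives are
$$\frac{\delta}{\delta\Psi}=\sum_\gamma(-1)^{|\gamma|}D_\gamma\partial_{\Psi_\gamma},\qquad\frac{\delta}{\delta\Psi_t}=\sum_\gamma(-1)^{|\gamma|}D_\gamma\partial_{\Psi_{\gamma+e_0}}. \tag{A.1}$$
We use three standard facts [12, §5.4].

1. These operators annihilate spatial divergences. For any $G$, the Fréchet derivative of $(\delta G/\delta\Psi,\ \delta G/\delta\Psi_t)$ is formally self-adjoint.
2. If $G|_0=0$ and both variational derivatives of $G$ vanish, then $G=D_iB^i$ for some differential functions $B^i$.
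3. If $J^i|_0=0$ and $D_iJ^i=0$, then $J^i=D_jB^{ij}$ for some antisymmetric $B^{ij}$.

The homotopy formulas giving facts 2 and 3 scale only the field variables. They require no topological condition on $\Omega$ and introduce no explicit dependence on $x$.

### 6.2 The Method of Asymptotic Families

The idea of factoring out negligible families is borrowed from Colombeau's generalized functions [14]. We need a weak version that retains positivity.

Fix $l\ge1$, and let $\lambda$ range over an unbounded subset of $[1,\infty)$. For each $\lambda$, let $U_\lambda$ be a product of open intervals, one for each coordinate $x^\mu$ and $\Psi_\beta$. The interval of each $\Psi_\beta$ must contain $(0,1)$, and it must equal $\mathbb R$ when $|\beta|\ge l$. Let $U_\lambda^j$ be the sub-box on which $0<\Psi_\beta<1$ for all $|\beta|\ge j$.

For $W\ge1$, let $U_\lambda(W)$ consist of the points whose coordinates have absolute value at most $W$ and lie at distance at least $1/W$ from the endpoints of their intervals. In any fixed finite set of coordinates, there is a product cutoff $\chi_W\ge0$ that equals $1$ on $U_\lambda(W)$, is supported in $U_\lambda(2W)$, and satisfies $\|\chi_W\|_{C^N}\le C_NW^N$.

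A *family* $G=(G_\lambda)$ consists of smooth functions on the $U_\lambda$, all depending on the same finite set of coordinates. It is *weakly $O(\lambda^\kappa)$* if there are $C,N$ such that
$$\Big|\int G_\lambda\,\phi\Big|\le C\lambda^\kappa W^N\|\phi\|_{C^N} \tag{B.1}$$
for all $\lambda$, all $W$, and all smooth $\phi$ supported in $U_\lambda(W)$. Including additional variables $\Psi_\beta$ in the integral does not change this notion. One direction follows by integrating them out of $\phi$, and the other by multiplying $\phi$ by fixed bump functions supported in $[\frac14,\frac34]$.

A family is *small* if it is weakly $O(\lambda^{-c})$ for some $c>0$. Smallness on a sub-box is defined in the same way. A family is *tame* if it is weakly $O(\lambda^\varepsilon)$ for every $\varepsilon>0$.

Estimate (B.1) is preserved by differentiation. It is also preserved by multiplication by any family each of whose derivatives is bounded on $U_\lambda(W)$ by a constant times a power of $W$, uniformly in $\lambda$. Differential operators with such coefficients therefore act on
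$$\mathcal M=\{\text{families}\}/\{\text{small families}\}.$$
Let $\mathcal M_+$ consist of the classes of tame families for which there are $c>0$, $C$ and $N$ with
$$\int G_\lambda\,\phi\ge-C\lambda^{-c}W^N\|\phi\|_{C^N} \tag{B.2}$$
for all $\lambda$, all $W$, and all $\phi\ge0$ supported in $U_\lambda(W)$.

**Lemma A.** *The cone $\mathcal M_+$ has property (P).*

*Proof.* A test function $\phi$ is the difference of the nonnegative functions $\phi+\|\phi\|_\infty\chi_W$ and $\|\phi\|_\infty\chi_W$. Hence $\mathcal M_+\cap(-\mathcal M_+)=\{0\}$. Since $V$ may be replaced by $-V$, it suffices to show that $G\in\mathcal M_+$ and $V^{j+1}G=0$ imply $V^jG\in\mathcal M_+$.

The family $V^jG$ is tame. For $\theta\ge1$, Taylor's formula along $V$ reads
$$G(z+\theta V)=\sum_{i=0}^j\frac{\theta^i}{i!}V^iG(z)+\int_0^\theta\frac{(\theta-y)^j}{j!}\,V^{j+1}G(z+yV)\,dy.$$
Integrate this against $\phi\ge0$ supported in $U_\lambda(W)$. The translates of $\phi$ that occur are supported in $U_\lambda(C\theta W)$, because $V$ moves only unrestricted variables.

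Apply (B.2) to the left side and smallness to the remainder, with common constants $c,N$. Apply tameness to the terms with $i<j$. After division by $\theta^j$, we obtain
$$\int V^jG\,\phi\ge-C_\varepsilon\big(\theta^{-1}\lambda^\varepsilon+\theta^{N+1}\lambda^{-c}\big)W^{N_\varepsilon}\|\phi\|_{C^{N_\varepsilon}}$$
for each $\varepsilon>0$. Choose $\varepsilon=c/(2N+4)$ and $\theta=\lambda^{2\varepsilon}$. The bracket is then at most $2\lambda^{-\varepsilon}$, which proves (B.2) for $V^jG$. ∎

**Lemma B.** *Let $j\ge0$, and let $G$ be small on $U_\lambda^j$. Suppose that, for some $n\ge1$, all $n$-th partial derivatives of $G$ in the variables of order $\ge j$ are small on $U_\lambda$. Then $G$ is small on $U_\lambda$.*

*Proof.* All derivatives of $G$ are small on $U_\lambda^j$, so induction reduces the claim to $n=1$.

Fix a smooth $\psi$ of integral one, supported in $[\frac14,\frac34]$. For a single variable $y$, the function $\phi-\psi(y)\int\phi\,dy$ is the $y$-derivative of a test function. Applying this to each variable of order $\ge j$ in turn gives
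$$\phi=\phi_*+\sum_{|\beta|\ge j}\partial_{\Psi_\beta}\phi_\beta.$$
Here $\phi_*$ is supported in $U_\lambda^j(4W)$, and each $\phi_\beta$ is supported in $U_\lambda(4W)$. Their $C^N$ norms are at most $C_NW^{N'}\|\phi\|_{C^N}$, where $N'$ depends only on the number of variables. Therefore
$$\int G\phi=\int G\phi_*-\sum_{|\beta|\ge j}\int(\partial_{\Psi_\beta}G)\,\phi_\beta,$$
and every term on the right satisfies (B.1) with a negative exponent. ∎
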